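\documentclass[a4paper]{amsart}
\usepackage{a4}
\usepackage{amsthm,enumerate,amssymb,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Wa}{\mathsf W}
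\newcommand{\T}{\mathsf T}
\newcommand{\s}{\mathrm s}
\newcommand{\kk}{\mathrm k}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Waring Constant of Matrix Algebras with Involution]{Sums of Orbits and the Waring Constant\\ of Matrix Algebras with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bre\v sar and Klep, the values of a noncommutative
$*$-polynomial on $d\times d$ matrices with an involution of the first kind
span one of eight subspaces. We ask how many values are needed to represent
every element of the span. Let the field be algebraically closed of
characteristic $0$, let $d\ge24$, and let $m$ be the odd part of $d$. We prove
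that the optimal number valid for all polynomials is $d$ if $d$ is odd, is $2m$
if $d$ is even and $m\ge13$, and is at most $28$ otherwise. For complex
matrices with the conjugate transpose, nine values always suffice.
\end{abstract}

\maketitle

\section{Introduction}

Which matrices are linear combinations of values of a given noncommutative
polynomial, and how many values does it take? The first question was settled by
Bre\v sar and Klep \cite{BK}. Let $\A=M_d(\FF)$, where $\FF$ has characteristic
$0$ and $d\ne1,2,4$, carry an involution of the first kind. Then
$\A=\Z\oplus\cS_0\oplus\K$, the summands consisting of the scalar, the trace
zero symmetric and the skew-symmetric matrices. For this algebra, their main
theorem \cite[Theorem 4.10]{BK} says that the span of the values of a polynomial
$f$ in $X_i,X_i^*$ is one of the eight sums of these three spaces, and it tells
from $f$ which one occurs.

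The second question is the \emph{Waring problem}; see \cite{BM} for a survey.
The \emph{width} of $f$ is the least $N$ such that each element of $\Span f(\A)$
is a linear combination of $N$ values of $f$. The \emph{Waring constant}
$\Wa(\A)$ is the largest width of a polynomial. In the absence of an involution
the width is bounded independently of $f$ and $d$ over algebraically closed
fields of characteristic $0$. This was discovered by Bre\v sar \cite{Bre}.
Bre\v sar and \v Semrl \cite{BS} then proved that a trace zero complex matrix is
a sum of two differences of values of any polynomial that is neither an identity
nor central. More is true if $d$ is large compared with the degree of $f$, by
results of Bre\v sar and Vol\v ci\v c \cite{BV} and, for multilinear $f$, of
Vitas \cite{Vit}.

The closest work on algebras with involution is that of Centrone and de Mello
\cite{CM}. They extend the Bre\v sar--Klep classification to $d=4$ and, over
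certain fields, to $d=2$. They also exhibit a multilinear $*$-polynomial of
width greater than $1$, and propose the Waring problem for $*$-polynomials
\cite[Section 8]{CM}. We know of no earlier general bound on the width in this
setting, beyond what follows from counting dimensions.

It turns out that no absolute bound exists, and that the answer depends on the
arithmetic of $d$. Let $\FF$ be algebraically closed, let $d\ge24$, and let $m$
be the odd part of $d$. Our main result, Theorem \ref{main}, states the
following for both orthogonal and symplectic involutions:
\begin{enumerate}[\rm (i)]
\item if $d$ is odd, then $\Wa(\A)=d$;
\item if $d$ is even and $m\ge13$, then $\Wa(\A)=2m$;
\item if $d$ is even and $m\le11$, then $2m\le\Wa(\A)\le28$; if $d$ is a power
of $2$, then $3\le\Wa(\A)\le16$.
\end{enumerate}
For instance, the Waring constant is $1023$ for $d=1023$, at most $16$ for
$d=1024$, and $130$ for $d=1040$. There is no restriction on the degree of $f$.
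We do not determine the exact constant in case (iii) or for $d<24$. The powers
of $2$ show that some restriction on $m$ is needed in (ii).

The odd part enters through the classical fact that the algebra of generic
matrices with involution has index a power of $2$, cf.\ \cite{BeS}. This gives
polynomials whose values have small rank, and hence the lower bounds (Section
\ref{sec2}). For the upper bounds we follow the plan of \cite{Bre,BS}: find a
value that is far from the scalars, and add up its conjugates. We obtain the
value from twisted Laurent series, a device going back to Amitsur \cite{Ami}.
The main work is in the second step (Section \ref{sec3}), where only isometries
may be used and no summand can be spared. We degenerate the value and the matrix
to be represented, and then check a transversality condition on explicit
configurations. Degenerating points of high rank under a group is an idea found
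in \cite{BHMT}, and sums of minimal adjoint orbits were studied in \cite{BD}.

Theorem \ref{main} is proved in Section \ref{sec4}. In the last section we
determine the Waring constant of real matrices up to a factor of $2$ in cases
(i) and (ii), and show that the dependence on $d$ disappears for the conjugate
transpose.

\section{Bilinear Forms and Lower Bounds}\label{sec2}

Unless stated otherwise, $\FF$ is algebraically closed of characteristic $0$,
and $\A=M_d(\FF)$ carries an involution of the first kind. Polynomials are
elements of the free $*$-algebra $\FF\langle\bar X,\bar X^*\rangle$. We write
$d=qm$, with $q$ a power of $2$ and $m$ odd, and set
$$
\nu(d)=\begin{cases} d&\text{if $d$ is odd},\\ 2m&\text{if $d$ is even}.\end{cases}
$$
The words open, closed and generic refer to the Zariski topology.

\subsection{Matrices as forms}
For $\eta=\pm1$, call a matrix $b$ \emph{$\eta$-symmetric} if $b^\T=\eta b$. We
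have $a^*=\Gamma^{-1}a^\T\Gamma$ for an invertible $\ep$-symmetric matrix
$\Gamma$, where $\ep=1$ in the orthogonal and $\ep=-1$ in the symplectic case.
Equip $\V=\FF^d$ with the form $(u,v)=u^\T\Gamma v$, and let $G$ be its isometry
group. Each set of values $f(\A)$ is stable under conjugation by $G$.

We identify $a\in\A$ with the bilinear form $b=a\Gamma^{-1}$ on the dual space
$\V^\vee$. Conjugation by $g\in G$ becomes $g\cdot b=gbg^\T$, the identity
becomes $\Gamma^{-1}$, and the trace becomes $\tr(b\Gamma)$. The symmetric and
skew-symmetric parts of $a$ become
$$
b^\s=\tfrac12(b+\ep b^\T),\qquad b^\kk=\tfrac12(b-\ep b^\T).
$$
We use this notation for square matrices of any size. The \emph{support} of $b$
is the sum of the column spaces of $b$ and $b^\T$. A subspace is
\emph{isotropic} for a form if the form restricts to zero on it.

We shall freely use the following facts about a symmetric or alternating form of
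rank $\rho$. Restriction to a subspace of codimension $c$ lowers the rank by at
most $2c$. Maximal isotropic subspaces have codimension $\lceil\rho/2\rceil$. If
$\rho\ge2$, the isotropic vectors span the space. If $\rho>2e$, the isotropic
$e$-dimensional subspaces meeting the radical trivially form an irreducible
variety. If $\rho\ge8$ and $\U$ is a subspace of codimension $2$ containing the
radical, a generic such plane meets $\U$ trivially. (Take an isotropic
$x\notin\U$ with $\U\not\subseteq x^\perp$, and an isotropic $y\in x^\perp$
outside $\U+\FF x$.)

Witt's theorem will be used in this form: the injective $d\times e$ matrices $w$
with a given value of $w^\T\Gamma w$ make up one $G$-orbit. Its tangent space is
the kernel of the differential of $w\mapsto w^\T\Gamma w$.

\begin{lemma}\label{iso}
Let each of $g,b$ be a symmetric or an alternating form on a finite dimensional
space $\Y$. Let $r\ge1$, with $r$ even if $b$ is alternating. Suppose that
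$\rk g\ge2r$, that $\rk b\ge r$, and, if $b$ and $g$ are of the same type, that
$\rk(b-\lambda g)\ge r$ for all $\lambda\in\FF$. Then $b$ is nondegenerate on
some $r$-dimensional $g$-isotropic subspace meeting $\rad g$ trivially.
\end{lemma}

\begin{proof}
Put $e=1$ if $b$ is symmetric and $e=2$ otherwise, and let $\perp$ refer to $g$.
We first find such a subspace of dimension $e$. For $e=1$ it exists because $b$
is not a multiple of $g$. Suppose that it does not exist for $e=2$. For every
$g$-isotropic $x\notin\rad g$, the functional $b(x,\cdot)$ then vanishes on the
isotropic vectors of $x^\perp$, so it is a multiple of $g(x,\cdot)$. Thus $b$
descends to $\Y/\rad g$, where every isotropic vector is an eigenvector of
$g^{-1}b$. These vectors form an irreducible spanning set, so $b$ is a multiple
of $g$, a contradiction.

Now let $r>e$, so that $r\ge2e$, and take a generic $g$-isotropic subspace $\cP$
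of dimension $e$. Then $\cP^\perp=\cP\oplus\Y'$, orthogonally for both forms,
and $\rk g|_{\Y'}\ge2(r-e)$. By induction it suffices to show that each form
$\beta=b$ or $\beta=b-\lambda g$ in the statement has rank at least $r$ on
$\cP^\perp$. This is clear if $\rk\beta\ge r+2e$. The other forms $\beta$ have
rank at most $r+e<\rk g$, so there are finitely many of them. For each, the
subspace $\{x\mid g(x,\cdot)\in\beta(\Y,\cdot)\}$ has codimension at least $e$,
and therefore meets $\cP$ trivially. This means that $\cP^\perp+\rad\beta=\Y$,
so $\beta$ keeps its rank on $\cP^\perp$.
\end{proof}

\subsection{Polynomials with values of small rank}
The next result does not require $\FF$ to be algebraically closed.

\begin{proposition}\label{lower}
Let $\FF$ be any field of characteristic $0$ and let $d\ne1,2,4$. Then
$\Wa(\A)\ge\nu(d)$. If $d$ is a power of $2$, then $\Wa(\A)\ge3$.
\end{proposition}

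\begin{proof}
Let $\R$ be the algebra generated by generic $d\times d$ matrices and their
adjoints. It is a prime PI algebra, so its central closure $\widetilde\R$ is
central simple of degree $d$ \cite[Theorem 1.7.9]{Row}. A central simple algebra
with an involution of the first kind has exponent at most $2$
\cite[Theorem 3.1]{KMRT}, so its index is a power of $2$. Hence the index of
$\widetilde\R$ divides $q$, and $\widetilde\R$ contains an idempotent of rank
$q$. Clearing the denominator gives a polynomial $g$ whose values have maximal
rank $q$. Let $Y,Y'$ be new variables.

If $d$ is odd, the values of $YgY'$ span $\A$ and have rank at most $1$. The
identity matrix thus requires $d$ of them.

Let $d$ be even and $m>1$. Since $q$ is even, the sum $\delta$ of the principal
$q\times q$ minors of $g(Y-Y^*)g^*Y'$ is not identically zero. Up to sign it is
a coefficient of the reduced characteristic polynomial, so $z=\delta z'$ for
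some nonzero central $z,z'\in\R$. Put $f=z\,gYg^*$. As a form, every nonzero
value of $f$ is $waw^\T$, where $w$ is $d\times q$ and $a^\kk$ is invertible.
The symmetric part of $f$ takes nonscalar values, so $\Span f(\A)$ contains
$\cS_0$ by the Bre\v sar--Klep theorem. Suppose that an invertible $B\in\cS_0$
equals $\sum_{i=1}^Nw_ia_iw_i^\T$, the nonzero coefficients being absorbed in
the $a_i$. The row space of $(w_1,\dots,w_N)$ has dimension $d$. It is isotropic
for the nondegenerate form $\bigoplus a_i^\kk$ on $\FF^{Nq}$, because $B^\kk=0$.
Therefore $Nq\ge2d$, that is, $N\ge2m$.

Finally, let $d\ge8$ be a power of $2$ and let $h\in\widetilde\R$ be the trace
zero part of $Y+Y^*$. For a suitable nonzero central $z$, the element
$z\tr(h^2)\bigl(\tr(h^2)h+\tr(h^3)\bigr)$ lies in $\R$. Its trace is nonzero, so
the span of its values contains $1$. Each nonzero multiple of a nonzero value
has the form $y+\tr(y^3)/\tr(y^2)$ with $0\ne y\in\cS_0$. Such a matrix is not
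scalar, and a sum of two of them is scalar only if it is zero.
\end{proof}

\section{Sums of Orbits}\label{sec3}

No polynomials occur in this section. Our aim is to show that a sum of $d/p$
orbits of forms of rank at least $2p$ is, under suitable conditions, as large as
it can be. Forms of rank one are treated at the end. In block matrix
computations the blocks have size $p\times p$, and $E_1,\dots,E_N$ are the block
columns of $I_{Np}$.

\subsection{Two openness principles}
It will be useful to let $\Gamma$ vary and become singular.

\begin{definition}
A \emph{datum} consists of $n\times n$ matrices $\Gamma\ne0$ and $B$, and
$e\times e$ matrices $a_i$ and $\Gamma_i$ ($1\le i\le N$), such that $\Gamma$
and all $\Gamma_i$ are $\ep$-symmetric and $\tr(B\Gamma)=\sum\tr(a_i\Gamma_i)$.
A \emph{solution} is a tuple of injective $n\times e$ matrices $w_i$ with
\begin{equation}\label{sol}
\sum_{i=1}^Nw_ia_iw_i^\T=B,\qquad w_i^\T\Gamma w_i=\Gamma_i\quad(1\le i\le N).
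\end{equation}
The datum is \emph{regular} if it has a solution at which the differential of
the left-hand sides of \eqref{sol} maps onto the hyperplane of tuples
$(B,\Gamma_1,\dots,\Gamma_N)$ defined by the trace condition.
\end{definition}

The trace pairing identifies the annihilator of the image of this differential
with the space of tuples $(X,Y_1,\dots,Y_N)$ satisfying
\begin{equation}\label{coker}
Xw_ia_i^\T+X^\T w_ia_i=\Gamma w_iY_i,\qquad Y_i^\T=\ep Y_i\quad(1\le i\le N).
\end{equation}
Regularity thus asks that every such tuple be a multiple of the \emph{trivial}
one, $X=\Gamma$, $Y_i=a_i^\T+\ep a_i$.

\begin{lemma}\label{open}
The regular data form an open subset of the variety of data, and this open set
commutes with extensions of algebraically closed fields. It is stable under the
following operations, where $h$ is an invertible matrix and
$\alpha,\beta\in\FF^\times$:
\begin{enumerate}[\rm (a)]
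\item replacing $(B,\Gamma)$ by $(hBh^\T,h^{-\T}\Gamma h^{-1})$;
\item replacing one pair $(a_i,\Gamma_i)$ by $(ha_ih^\T,h^{-\T}\Gamma_ih^{-1})$;
\item multiplying $\Gamma$ and all $\Gamma_i$ by $\alpha$;
\item applying $b\mapsto\alpha b^\s+\beta b^\kk$ to $B$ and all $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equations \eqref{sol} define a morphism from the smooth variety of tuples
$(\Gamma,(a_i),(w_i))$ to the smooth variety of data. The regular data are the
image of its smooth locus, and smooth morphisms are open. Each operation changes
the unknowns and the equations by invertible linear maps.
\end{proof}

Let $H$ be a closed subgroup of $G$. We say that an $H$-orbit of forms
\emph{contracts} to $c$ if $c=\lim_{t\to0}t^l\gamma(t)\cdot b$ for some $b$ in
the orbit, some one-parameter subgroup $\gamma$ of $H$, and some $l>0$. It then
contracts to every element of $H\cdot c$.

\begin{lemma}\label{contract}
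Let $\M$ be a $G$-stable space of forms and let $H_1,\dots,H_N$ be closed
subgroups of $G$. Suppose that the orbits $H_i\cdot b_i\subseteq\M$ contract to
forms $c_i$ with $\sum c_i=0$, and that the tangent spaces of the orbits
$H_i\cdot c_i$ at $c_i$ span $\M$. Then $\sum H_i\cdot b_i=\M$.
\end{lemma}

\begin{proof}
After changing the $b_i$ within their orbits and reparametrizing, we have
$c_i=\lim t^l\gamma_i(t)\cdot b_i$ with a common $l$. Given $B\in\M$, the
morphism
$$
\FF\times\prod H_i\to\M,\qquad
(t,g_1,\dots,g_N)\mapsto\sum g_i\cdot\bigl(t^l\gamma_i(t)\cdot b_i\bigr)-t^lB,
$$
vanishes at $(0,1,\dots,1)$, and its differential in the $g_i$ is surjective
there. Its zero set is therefore smooth over the $t$-line at this point, and so
contains a point with $t\ne0$.
\end{proof}

\subsection{Forms with large support}
Define the $3p\times3p$ matrix $j$ by requiring that
$$
wjw^\T=w^+(w^0)^\T-w^0(w^-)^\T\qquad\text{for } w=(w^-,w^0,w^+),
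$$
where each of $w^-,w^0,w^+$ has $p$ columns.

\begin{lemma}\label{tele}
Let $d=Np$ with $N\ge16$, and let $N$ be even if $\ep=-1$. The datum with
$\Gamma$ invertible of size $d$, $B=0$, $a_i=j$ and $\Gamma_i=0$ is regular.
\end{lemma}

\begin{proof}
Read the indices modulo $N$. Consider the linear space of $\ep$-symmetric block
matrices $\Gamma$ with $\Gamma_{il}=0$ for $i-l\in\{0,\pm1,\pm2\}$. It contains
an invertible matrix: use blocks $\pm I$ at $i-l=N/2$ if $N$ is even, and blocks
$I$ at $i-l=\pm3$ if $N$ is odd. By Lemma \ref{open}(a) we may take for $\Gamma$
a generic element of this space. Then $w_i=(E_{i-1},E_i,E_{i+1})$ is a solution,
since the sum in \eqref{sol} telescopes.

Suppose \eqref{coker} holds, and write $X=\Gamma P$, $X^\T=\Gamma P'$. Then
$$
(-P'E_i,\;P'E_{i+1}-PE_{i-1},\;PE_i)=(E_{i-1},E_i,E_{i+1})\,Y_i.
$$
The outer columns show that $P$ and $P'$ are cyclically block tridiagonal. The
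middle column then gives $P_{i-1,i}=P'_{i+1,i}=0$ for all $i$, and the
$\ep$-symmetry of $Y_i$ gives $P'_{i+1,i+1}=\ep P_{ii}^\T$. Put $P_i=P_{ii}$,
$\alpha_i=P_{i+1,i}$ and $\beta_i=\ep(P'_{i-1,i})^\T$. The identity
$\Gamma P=\ep(P')^\T\Gamma$ now reads
\begin{equation}\label{band}
\Gamma_{il}P_l+\Gamma_{i,l+1}\alpha_l=P_{i-1}\Gamma_{il}+\beta_i\Gamma_{i-1,l}.
\end{equation}
We claim that this forces $\alpha_i=\beta_i=0$ and $P_i=\lambda I$ for a single
scalar $\lambda$. Then $X=\lambda\Gamma$, and we are done because $X$ determines
the $Y_i$.

By semicontinuity of rank it is enough to check the claim for one $\Gamma$ in
our space, invertible or not. Put $\Gamma_{il}=0$ also when
$i+l\in\{0,1,3,5,6,8\}$. Let $\Gamma_{3,-1}$ and $\Gamma_{4,-2}$ be invertible
generators of the algebra $M_p(\FF)$; they determine $\Gamma_{-1,3}$ and
$\Gamma_{-2,4}$. Let all remaining blocks be $\pm I$. Every block row and every
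block column contains an invertible block with index sum $2$ or $7$, since two
residues differing by $5$ cannot both lie in $\{0,\pm1,\pm2\}$. Taking such a
block as $\Gamma_{i,l+1}$ in \eqref{band} gives $\alpha_l=0$. Taking one as
$\Gamma_{i-1,l}$ then gives $\beta_i=0$.

Given $l$, choose $i$ outside the two cyclic intervals $[l-2,l+3]$ and
$[-1-l,8-l]$. They have $6$ and $10$ elements, and for $N=16$ they are not
complementary, because $l+4\not\equiv-1-l$. Both $\Gamma_{il}$ and
$\Gamma_{i,l+1}$ are $\pm I$, so $P_l=P_{i-1}=P_{l+1}$. The common value of the
$P_l$ commutes with the two generators, and is therefore scalar.
\end{proof}

From now on we write a form $b$ on $\V^\vee$ as
\begin{equation}\label{dec}
b=c\,\Gamma^{-1}+s+k,
\end{equation}
where $k=b^\kk$, and $c\in\FF$ is chosen so that the rank of $s$ is minimal.

\begin{proposition}\label{large}
Let $d=Np$ be as in Lemma \ref{tele} and let $b$ be as in \eqref{dec}, with
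$s+k\ne0$. Suppose that each of $s,k$ is zero or has rank at least $2p$. If both
are nonzero, suppose also that one of the following holds:
\begin{enumerate}[\rm (i)]
\item one of them has rank at least $4p$;
\item both have rank $2p$, and their supports meet trivially;
\item $p=\ep=1$, and the support of $s+k$ has dimension at least $3$.
\end{enumerate}
Let $\M$ be $\cS_0$ if $k=0$, $\K$ if $s=0$, and $\cS_0+\K$ otherwise. Let $b_0$
be the trace zero part of $b$. Then $\sum_{i=1}^N\lambda_i\,G\cdot b_0=\M$ for
all nonzero $\lambda_1,\dots,\lambda_N$.
\end{proposition}

\begin{proof}
Let $\W\subseteq\V^\vee$ be a generic $\Gamma^{-1}$-isotropic subspace of
dimension $6p$. By Lemma \ref{iso}, $\rk s|_\W=\min(\rk s,6p)$, and likewise for
$k$. If the support of $s+k$ has dimension at most $6p$, then it embeds in
$\W^\vee$; to see this, apply Lemma \ref{iso} to a $(-\ep)$-symmetric form of
rank $6p$ whose support contains it. In (iii) we may assume that (i) fails, so
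the support has dimension at most $5$. Thus the hypotheses remain true for the
restrictions of $s$ and $k$ to $\W$.

We claim that there is a $p$-dimensional $\Q\subseteq\W$, isotropic for $s$ and
$k$, with the following property: each nonzero form among $s,k$ maps $\Q$
injectively into $\W^\vee$, and the two images meet trivially. This is clear if
$s$ or $k$ is zero. In case (i), Lemma \ref{iso} gives a $2p$-dimensional
subspace that is isotropic for the form of rank at least $4p$, meets its radical
trivially, and is nondegenerate for the other form. Take for $\Q$ a maximal
subspace of it that is isotropic for the other form. In case (ii), the quotient
of $\W$ by the common radical is a direct sum of a space carrying $s$ and a
space carrying $k$. Lift the graph of an isomorphism between maximal isotropic
subspaces of the two. In case (iii), $\U=\rad k|_\W$ is not contained in
$\rad s|_\W$. The $s$-isotropic cone spans $\W$, so $s(x,\U)\ne0$ for a generic
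$x$ in one of its components. This component is a hypersurface, so $x\notin\U$,
and $\Q=\FF x$ works.

Write $\V=\V_1\oplus\V_2\oplus\W^\circ$, where ${}^\circ$ denotes the
annihilator, $\V_1\oplus\V_2$ is isotropic, and $\Q^\circ=\V_2\oplus\W^\circ$.
There is a one-parameter subgroup $\gamma$ of $G$ with weight $-2$ on $\V_1$,
weight $-1$ on $\V_2$, and nonnegative weights on $\W^\circ$. Since $b_0$
vanishes on $\Q$, the limit of $t^3\gamma(t)\cdot b_0$ exists. It equals
$$
(vx^\T+\ep xv^\T)+(vy^\T-\ep yv^\T),
$$
where the columns of $v$ form a basis of $\V_1$, and the columns of $x$ and $y$
span the images of $\Q$ under $s$ and $k$ in $\V_2$. If $s$ and $k$ are both
nonzero, this is $wjw^\T$ with $w=(-x-y,\,v,\,\ep(x-y))$. In every case it is
the projection to $\M$ of $wjw^\T$ for some injective $w$ with
$w^\T\Gamma w=0$.

By Witt's theorem these projections form one $G$-orbit, which is stable under
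nonzero scalars. By Lemma \ref{tele} it contains $N$ points with sum zero whose
tangent spaces span $\M$. Now apply Lemma \ref{contract}.
\end{proof}

\subsection{Forms with small support}
Proposition \ref{large} leaves out the forms responsible for the lower bound
$2m$, namely those for which $s$ and $k$ have the same $2p$-dimensional support.
For these we shall use two different orbits, and degenerate the target to a form
of rank $4p$ instead of $0$.

Fix $N\ge24$ and $n=Np$. For $a,a'\in M_{2p}(\FF)$ and $\eta=\pm1$, let
$\delta_\eta(a,a')$ be the following datum. We take $a_i=a$ for $i\le12$,
$a_i=a'$ for $i>12$, and all $\Gamma_i=0$. The matrix $B$ is $\eta$-symmetric of
rank $4p$, and
$$
\rk\Gamma=4p,\ \ \Gamma B=0\quad\text{if }\eta=\ep;\qquad
\rk\Gamma=n,\ \ B^\T\Gamma B=0\quad\text{if }\eta=-\ep.
$$
These conditions determine $(B,\Gamma)$ up to operation (a) of Lemma \ref{open}.
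Let $\cO$ be the set of pairs $(a,a')$ for which both data $\delta_\eta(a,a')$
are regular. By Lemma \ref{open}, $\cO$ is open. It is stable under separate
congruences of $a$ and $a'$, and under multiplying $a^\kk$ and $(a')^\kk$ by a
common nonzero scalar. Put
$$
A_\mu=\begin{bmatrix}0&I_p\\ \mu I_p&0\end{bmatrix}.
$$

\begin{lemma}\label{model}
The pair $(A_0,A_2)$ belongs to $\cO$.
\end{lemma}

\begin{proof}
We first construct a solution. Let $\kappa$ run through the Klein group
$\{0,\sigma,\tau,\sigma+\tau\}$. Split $\{1,\dots,12\}$ into four classes
$C_\kappa$ and $\{13,\dots,N\}$ into four classes $C'_\kappa$, each with at
least three elements. Put $x_\kappa=\sum_{i\in C_\kappa}E_i$ and
$x'_\kappa=\sum_{i\in C'_\kappa}E_i$. Let $x$ and $x'$ be the $n\times4p$
matrices with these block columns, and let $e_\kappa$ be the block columns of
$I_{4p}$. Choose an $\eta$-symmetric $J$ and an $\ep$-symmetric $\Delta$, both of
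size $4p$, whose only nonzero blocks are
$$
J_{\kappa,\kappa+\sigma}=\pm I,\qquad \Delta_{\kappa,\kappa+\tau}=\pm I.
$$
Choose invertible matrices $\Theta_\kappa$ that generate $M_p(\FF)$, with
$\Theta_0=I$. Define $\pi\colon\FF^n\to\FF^{4p}$ as follows. Two of the $E_i$
with $i\in C_\kappa$ go to $e_{\kappa+\tau}\Theta_\kappa$ and
$-e_{\kappa+\tau}\Theta_\kappa$, and the others go to $e_\kappa/(|C_\kappa|-2)$.
On $C'_\kappa$ do the same, with $-e_\kappa/(|C'_\kappa|-2)$ for the others.
Thus $\pi x=I$ and $\pi x'=-I$. Set
\begin{gather*}
\Gamma^0=\pi^\T\Delta\pi,\qquad B=(x+x')J(x+x')^\T,\\
y=\bigl(x+(1-2\eta)x'\bigr)J^\T,\qquad y'=\bigl(x+(1+2\eta)^{-1}x'\bigr)J^\T.
\end{gather*}
Let $w_i=(E_i,v_i)$, where $v_i$ is the block column $y_\kappa$ if
$i\in C_\kappa$, and $y'_\kappa$ if $i\in C'_\kappa$. Then
$$
\sum w_ia_iw_i^\T=xy^\T+x'(y')^\T+2y'(x')^\T=B.
$$
For $i\in C_\kappa\cup C'_\kappa$, the matrix $\pi v_i$ is a nonzero multiple of
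$e_{\kappa+\sigma}$. Hence $w_i$ is injective and $w_i^\T\Gamma^0w_i=0$. Also
$\Gamma^0B=0$.

For $\eta=-\ep$ we shall need a perturbation of $\Gamma^0$. Pick $h\in C_0$ and
distinct $l_1,l_2\in C'_0$, and put
$$
\Gamma^1=E_h(E_{l_1}-E_{l_2})^\T+\ep(E_{l_1}-E_{l_2})E_h^\T .
$$
The matrix $(E_{l_1}-E_{l_2})^\T$ annihilates $x$, $x'$ and all $w_i$ other than
$w_{l_1},w_{l_2}$, and $E_h^\T$ annihilates these two. So
$w_i^\T\Gamma^1w_i=0$ for all $i$, and $B^\T\Gamma^1B=0$. On the other hand,
$E_{l_1}^\T\Gamma^1(x+x')\ne0$. Let $\Gamma=\Gamma^0+t\Gamma^1$, with $t=0$ if
$\eta=\ep$ and $t$ generic if $\eta=-\ep$.

We now solve \eqref{coker}. Write
$Y_i=\left[\begin{smallmatrix}\alpha_i&\ep\beta_i^\T\\ \beta_i&\gamma_i\end{smallmatrix}\right]$,
and let $\mu=0$ for $i\le12$ and $\mu=2$ for $i>12$. The equations are
\begin{equation}\label{AB}
(X+\mu X^\T)v_i=\Gamma(E_i\alpha_i+v_i\beta_i),\qquad
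(X+\mu X^\T)^\T E_i=\Gamma(\ep E_i\beta_i^\T+v_i\gamma_i).
\end{equation}
They imply two sets of linear conditions on the $Y_i$ alone. First,
$\Gamma(E_i\alpha_i+v_i\beta_i)$ is constant on each class. Second, if $i,l$ are
both at most $12$ or both greater than $12$, then computing
$E_i^\T(X+\mu X^\T)v_l$ in two ways gives
\begin{equation}\label{C}
E_i^\T\Gamma(E_l\alpha_l+v_l\beta_l)=\beta_iE_i^\T\Gamma v_l+\gamma_iv_i^\T\Gamma v_l.
\end{equation}
For every $\Gamma$, both sets of conditions hold on the two-dimensional space
\begin{equation}\label{two}
\alpha_i=\gamma_i=0,\qquad \beta_i=\lambda I\ \ (i\le12),\qquad
\beta_i=\lambda'I\ \ (i>12).
\end{equation}

Let us check that they have no other solutions when $\Gamma=\Gamma^0$. The
columns of $e_\kappa,e_{\kappa+\tau},e_{\kappa+\sigma}$ are independent, so the
first condition says that $\alpha_i=0$ and that $\beta_i$ is constant on each
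class. Call its value on $C_\kappa$ $\beta_\kappa$. In \eqref{C} let $i$ run
through $C_\kappa$, and take $l$ successively in $C_{\kappa+\tau}$,
$C_{\kappa+\sigma+\tau}$ and $C_{\kappa+\sigma}$. We obtain
$$
\gamma_i=0,\qquad\beta_{\kappa+\sigma+\tau}=\beta_\kappa,\qquad
\Theta_\kappa^\T\beta_{\kappa+\sigma}=\beta_\kappa\Theta_\kappa^\T.
$$
Since $\Theta_0=I$, the four matrices $\beta_\kappa$ coincide, and they are then
scalar. The primed classes are handled in the same way. By semicontinuity,
\eqref{two} is also the full solution space for generic $t$.

Subtracting a multiple of the trivial tuple, we may assume that $\lambda'=0$.
Let $\cH$ and $\cH'$ be the column spans of the $E_i$ with $i\le12$ and $i>12$,
respectively. For $u\in\cH$ and $u'\in\cH'$, \eqref{AB} gives
$$
u^\T X=\lambda u^\T\Gamma,\qquad (X^\T+2X)u'=0,\qquad Xy=\lambda\Gamma y.
$$
The first two relations show that $X$ vanishes on $\cH'\times\cH'$ and that
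$(u')^\T Xu=-2\ep\lambda(u')^\T\Gamma u$. In particular, $X=0$ if $\lambda=0$.
Multiplying the third relation by $(u')^\T$ now yields
$$
\lambda\,(u')^\T\Gamma\bigl((1+2\ep)x+(1-2\eta)x'\bigr)=0\qquad(u'\in\cH').
$$
If $\eta=\ep$, then $\pi$ maps the matrix in parentheses to $4\ep I$, and maps
$\cH'$ onto $\FF^{4p}$. If $\eta=-\ep$, that matrix is $(1+2\ep)(x+x')$, and
$E_{l_1}^\T\Gamma(x+x')\ne0$. In both cases $\lambda=0$, so the datum is regular.

For $\eta=\ep$ this datum is $\delta_\eta(A_0,A_2)$. For $\eta=-\ep$, openness
allows us to replace $\Gamma$ by a generic $\ep$-symmetric matrix with
$B^\T\Gamma B=0$, and such a matrix is invertible.
\end{proof}

\begin{proposition}\label{small}
Let $N\ge24$, and suppose that $d=Np$ or $4p\le d\le(N-4)p$. Let $(a,a')\in\cO$,
and let $w,w'$ be injective $d\times2p$ matrices whose column spaces are
nondegenerate in $\V$. Put $b_i=waw^\T$ for $i\le12$ and $b_i=w'a'(w')^\T$ for
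$i>12$. Then, for all nonzero $\lambda_1,\dots,\lambda_N$,
$$
\sum_{i=1}^N\lambda_i\,G\cdot b_i=
\Bigl\{B\;\Big|\;\tr(B\Gamma)=\sum\lambda_i\tr(b_i\Gamma)\Bigr\}.
$$
\end{proposition}

\begin{proof}
Take $B$ in the right-hand side. Let $(a_i,\Gamma_i)=(a,\lambda_iw^\T\Gamma w)$
for $i\le12$, and use $a',w'$ in the same way for $i>12$. By Witt's theorem it is
enough to show that this datum has a solution.

Any datum of size $n=Np$ with these $a_i$ is regular, provided that some
$4p$-dimensional $\Q\subseteq(\FF^n)^\vee$ satisfies one of the following:
\begin{enumerate}[\rm (1)]
\item $\Q$ is isotropic for $B^\kk$ and nondegenerate for $B^\s$, and $\Gamma$
has rank at least $4p$ on the annihilator $\Q^\circ$;
\item $\Gamma$ is invertible, and $\Q$ is isotropic for $\Gamma^{-1}$ and $B^\s$
and nondegenerate for $B^\kk$.
\end{enumerate}
Indeed, in case (1) let $h$ act as $t$ on $\Q^\circ$ and as $1$ on a complement.
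Apply operations (a) and (c) of Lemma \ref{open} with $\alpha=t^2$, and let
$t\to0$. Then $(B,\Gamma,\Gamma_i)$ tends to
$(B|_\Q\oplus0,\;0\oplus\Gamma|_{\Q^\circ},\;0)$. A further limit under
$\GL(\Q^\circ)$ lowers the rank of $\Gamma$ to $4p$ and gives $\delta_\ep(a,a')$.
In case (2) write $\FF^n=\V_0\oplus\V_1\oplus\V_2$, where $\V_0,\V_2$ are
isotropic, $\V_1=(\V_0\oplus\V_2)^\perp$ and $\Q^\circ=\V_1\oplus\V_2$. Let $h$
act as $t^l$ on $\V_l$. The same two operations now fix $\Gamma$, and the limit
is $\delta_{-\ep}(a,a')$. The nonregular data form a closed set stable under the
operations, so the assertion follows.

Let $d=Np$. The rank condition on $\Gamma$ in (1) is then automatic. If
$\rk B^\kk\ge8p$ and $\rk B^\s\ge4p$, Lemma \ref{iso} gives (1). If
$\rk B^\kk\ge8p$ and $\rk B^\s<4p$, restrict to a $B^\s$-isotropic subspace of
codimension at most $2p$. There $B^\kk$ and $\Gamma^{-1}$ have ranks at least
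$4p$ and $8p$, so Lemma \ref{iso} gives (2). If $\rk B^\kk<8p$ and
$\rk B^\s\ge12p$, then $B^\s$ has rank at least $4p$ on a $B^\kk$-isotropic
subspace of codimension at most $4p$, and (1) holds. Otherwise the support of $B$
has dimension less than $20p\le(N-4)p$.

In this last case, and also when $d\le(N-4)p$, choose a subspace $\U\subseteq\V$
of dimension $\min(d,(N-4)p)$ containing the support of $B$. Then
$\rk\Gamma|_\U\ge4p$. Enlarge $\U$ to an abstract space $\U\oplus\U'$ of
dimension $Np$. Replace $\Gamma$ by $\Gamma|_\U\oplus0$, and $B$ by $B\oplus B'$
with $B'$ an $\ep$-symmetric form of rank $4p$. The new datum satisfies (1), so
it has a solution. Its projection to $\U$ satisfies \eqref{sol} for the original
datum, and consists of injective matrices because the $\Gamma_i$ are invertible.
\end{proof}

\subsection{Forms of rank one}
In this subsection $d\ge25$ is odd. We may take $\Gamma=I$, so that forms and
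matrices coincide. We write $x\wedge y=xy^\T-yx^\T$.

\begin{lemma}\label{rankone}
Let $(v,v)=1$ and $k\in\K$. If $k=v\wedge w\ne0$ for some $w$, assume that the
plane spanned by $v,w$ is nondegenerate. Then every matrix (every symmetric
matrix, if $k=0$) is a linear combination of $d$ elements of $G\cdot(vv^\T+k)$.
\end{lemma}

\begin{proof}
Write the given matrix as $S+K$, with $S$ symmetric of rank $\rho$ and $K\in\K$.
Choose a $K$-isotropic subspace $\Y\subseteq\ker S$ of dimension
$\lceil(d-\rho)/2\rceil$, and put $\U=\Y^\perp$. Then $\U$ contains the image of
$S$, and $\dim\U=\lfloor(d+\rho)/2\rfloor\ge12$. The standard form has rank at
least $\rho-1$ on $\U$. If $\rho\le3$, we choose $\Y$ to contain four orthonormal
vectors. They can be picked one at a time, each in a subspace of codimension at
most $9$. Then $\dim(\U\cap\U^\perp)\le\dim\Y-4\le\dim\U-3$. So the standard form
has rank at least $3$ on $\U$ in all cases.

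Write $S=\sum_{i=1}^dz_iz_i^\T$ with the $z_i$ spanning $\U$. To do so, start
with $\rho$ vectors, and add pairs $z,\sqrt{-1}\,z$ and possibly a zero vector.
Multiply $(z_1,\dots,z_d)$ on the right by a generic special orthogonal matrix.
Afterwards any nine of the $z_i$ are independent, and any one, two or three of
them span a nondegenerate subspace. This proves the lemma for $k=0$.

Suppose that $k=v\wedge w\ne0$. Consider the quadratic form
$Q(\omega)=-\frac12\tr(\omega^2)$ on $\K$. Then $Q(z\wedge y)$ is the Gram
determinant of $z,y$, so $Q(k)\ne0$. Since $K$ vanishes on $\Y$, we can write
$K=\sum z_i\wedge y_i$. By Witt's theorem it suffices to arrange that
\begin{equation}\label{Q}
Q(z_i\wedge y_i)=Q(k)\,(z_i,z_i)^2\qquad(1\le i\le d).
\end{equation}
We may add $\sum_lZ_{il}z_l$ to $y_i$, for any symmetric matrix $Z$. For $i\ge4$,
use $Z_{1i}$ to solve the $i$th equation, a quadratic with leading coefficient
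$Q(z_i\wedge z_1)\ne0$. Then use $Z_{12},Z_{13},Z_{23}$ for the first three
equations. Their leading forms are $Q(\omega_i)$, where
$\omega_i=\sum_{l\le3}Z_{il}\,z_i\wedge z_l$. The $\omega_i$ have sum zero and
lie in a three-dimensional space on which $Q$ is nondegenerate. If they are all
isotropic, they are pairwise orthogonal and hence proportional. If they are not
all zero, two of them, say $\omega_i$ and $\omega_l$, are nonzero. These are then
multiples of $z_i\wedge z_l$, which is not isotropic. So the leading forms have
no nontrivial common zero. The three quadratics therefore define a finite, hence
surjective, map $\FF^3\to\FF^3$, and \eqref{Q} can be solved.

In the remaining case $k$ is nonzero on $v^\perp$. By Lemma \ref{iso} it is
nonzero on an isotropic plane in $v^\perp$. Hence its orbit under the stabilizer
of $v$ contracts to $x\wedge y$, for any basis $x,y$ of an isotropic plane in
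$v^\perp$. Let $H_i$ be the stabilizer of $z_i$, and choose $k_i\in\K$ such that
$z_iz_i^\T+k_i$ is a multiple of a conjugate of $vv^\T+k$. We shall deduce from
Lemma \ref{contract} that $\sum H_i\cdot k_i=\K$, which finishes the proof.

Divide the $z_i$ into $\ell=(d-1)/2$ groups, the first with three and the others
with two elements. Let $\V_h$ be the orthogonal complement of the $h$th group,
and let $\cP_h\subseteq\V_h$ be generic isotropic planes. These planes are
independent. Indeed, $\cP_1+\dots+\cP_{h-1}$ meets $\V_h$ in codimension at least
$2$; for $h<\ell$ this follows from the dimensions, and for $h=\ell$ we also use
$\cP_1\not\subseteq\V_\ell$. For $z_i$ in the $h$th group, choose a nonzero
$c_i\in\bigwedge^2\cP_h$, so that the sum over each group is zero.

Let $X\in\K$ be orthogonal to the tangent spaces of all $H_i\cdot c_i$ at $c_i$.
The compression of $X$ to $z_i^\perp$ commutes with $c_i$, so
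$X\cP_h\subseteq\cP_h+\FF z_i$. Using two members of the group we get
$X\cP_h\subseteq\cP_h$. In chosen bases, let $X_h$ be the matrix of $X$ on
$\cP_h$, and let $\Theta_{hl}$ be the matrix of the pairing of $\cP_h$ with
$\cP_l$. Then
$$
X_h^\T\Theta_{hl}+\Theta_{hl}X_l=0.
$$
The equations with $h<l\le4$ force $X_1=\dots=X_4=0$ when
$\Theta_{12}=\Theta_{13}=\Theta_{14}=\Theta_{23}=I$ and
$\Theta_{24}=\operatorname{diag}(1,2)$, and hence also for generic $\Theta_{hl}$.
Generic pairings do occur, since the standard form has rank at least $d-15\ge8$
on $\V_1\cap\dots\cap\V_4$. So $X_1=0$ for our generic planes. In the same way
each $\Theta_{1l}$ is invertible, and thus all $X_l=0$. The skew-symmetric matrix
$X$ vanishes on a hyperplane, so $X=0$.
\end{proof}

When $(u,v)\ne0$, put $\chi(u,v)=(u,u)(v,v)/(u,v)^2$.

\begin{lemma}\label{uv}
Let $B\in\A$.
\begin{enumerate}[\rm (a)]
\item If $\tr B=0$, then $B=\sum_{i=1}^du_iv_i^\T$ with $(u_i,v_i)=0$ and
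$(u_i,u_i)(v_i,v_i)\ne0$.
\item We can write $B=B_1+B_2$ and $d=d_1+d_2$ so that, for $l=1,2$, we have
$\tr B_l\ne0$, and for all but finitely many $\chi\in\FF$ the matrix $B_l$ is a
sum of $d_l$ matrices $uv^\T$ with $\chi(u,v)=\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a rank factorization $B=U_0V_0^\T$. If $\rk B\le d-6$, replace
$U_0,V_0$ by $(U_0,E,0)$, $(V_0,0,E)$, where $E$ consists of three columns of
$I$. In either case pad with zero columns. We get $B=UV^\T$ with square $U,V$
such that
$$
P=U^\T U,\qquad P'=V^\T V,\qquad M=V^\T U
$$
all have rank at least $3$. Replace $(U,V)$ by $(Ug,Vg^{-\T})$ with $g\in\GL_d$
generic. Then the principal minors of $P$ and $P'$ of order at most $3$ are
nonzero. So is the sum of the $M_{ii}$ over any nonempty proper set of indices,
and so is every entry of $M$ unless $M$ is scalar. Let $u_i,v_i$ be the columns
of $U,V$. Split the indices into two sets $C,C'$ with at least three elements
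each.

(a) Here $\tr M=0$, so $M$ is not scalar. For a $C\times C'$ matrix $Z$, the
substitution
$$
u_i\mapsto u_i+\sum_{l\in C'}Z_{il}u_l\quad(i\in C),\qquad
v_l\mapsto v_l-\sum_{i\in C}Z_{il}v_i\quad(l\in C')
$$
preserves $B$. It makes all products $(u_i,v_i)$ zero exactly when the matrix
$(Z_{il}M_{il})$ has row sums $-M_{ii}$ and column sums $M_{ll}$. As $\tr M=0$,
these $Z$ form a nonempty affine space, on which each row and each column of $Z$
runs through an affine hyperplane. A quadratic form of rank at least $3$ is
nonzero on every hyperplane. So for a generic such $Z$ none of the new vectors is
isotropic.

(b) Put $B_1=\sum_{i\in C}u_iv_i^\T$ and $B_2=B-B_1$. Both have nonzero trace. By
symmetry we only treat $B_1$, so we restrict $P,P',M$ to the indices in $C$. Each
basis $(g_i)$ of $\FF^C$, with dual basis $(g_i^\vee)$, gives a decomposition of
$B_1$ into $|C|$ terms with invariants
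$$
\chi_i=P(g_i,g_i)\,P'(g_i^\vee,g_i^\vee)\big/g_i^\vee(Mg_i)^2.
$$
The bases consisting of $P$-isotropic vectors form an irreducible variety; take a
generic one. A generic hyperplane is spanned by isotropic vectors, so for each
$i$ the pair $(g_i,\ker g_i^\vee)$ is a generic pair of an isotropic vector and a
hyperplane. Hence $Pg_i$, $P'(g_i^\vee,g_i^\vee)$ and $g_i^\vee(Mg_i)$ are all
nonzero. At this basis the functions $\chi_i$, defined on an open set of all
bases, vanish and have independent differentials. Their joint image contains an
open neighborhood of $0$, and so it contains $(\chi,\dots,\chi)$ for all but
finitely many $\chi$.
\end{proof}

\section{The Waring Constant}\label{sec4}

We now produce values of a given polynomial to which the results of Section
\ref{sec3} apply. Let $d\ge24$, fix a polynomial $f$, and put $\cL=\Span f(\A)$.
Recall that $\cL$ is a sum of some of $\Z,\cS_0,\K$. We may assume that
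$\cL\not\subseteq\Z$, since otherwise one value suffices.

\subsection{A value over a division algebra}
Write $q=2^r$. Let $\D$ be the division algebra of iterated Laurent series over
$\FF$ in variables $\xi_1,\dots,\xi_{2r},t_1,\dots,t_m$, where $\xi_{2l-1}$ and
$\xi_{2l}$ anticommute and all other pairs commute. It has degree $q$ over its
center
$$
\EE=\FF((\xi_1^2))\cdots((\xi_{2r}^2))((t_1))\cdots((t_m)).
$$
The exponent of the leading term is a valuation on $\D$ with residue field $\FF$.
Its restriction to $\EE$ is Henselian, and so extends uniquely to an algebraic
closure $\Omega$ of $\EE$.

Choose an $\EE$-linear involution $\theta$ of $\D$ with $\theta(\xi_l)=\pm\xi_l$
and of the same type as $*$. Let $\B=M_m(\D)$, with the adjoint involution of the
hermitian form $\sum\theta(x_i)t_iy_i$ on $\D^m$. This form is anisotropic,
because the nonzero terms $\theta(x_i)t_ix_i$ have distinct valuations. The
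algebras with involution $\B\otimes_\EE\Omega$ and $\A\otimes_\FF\Omega$ are
isomorphic, and we identify them. By Hilbert's Nullstellensatz, an element of
$\cL$ that is a combination of $N$ values over $\Omega$ is also one over $\FF$.
So we may apply the results of Section \ref{sec3} over $\Omega$.

Multiplying the variables by arbitrary nonzero constants, and conjugating by a
diagonal matrix over $\FF$ to restore the hermitian form, gives $\FF$-linear
$*$-automorphisms of $\B$. We call them \emph{rescalings}. They preserve $f(\B)$.

Since $\B$ is dense in $\B\otimes\Omega$, some $b\in f(\B)$ has a nonzero
component in each of $\Z,\cS_0,\K$ that is contained in $\cL$. Write $b=c+s+k$ as
in \eqref{dec}, over $\Omega$. If $\rk s<d/2$, then $c$ is the only scalar with
this property, so it is Galois invariant and $s\in\B$. Ranks of elements of $\B$
are multiples of $q$. Consequently,
\begin{equation}\label{ranks}
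\text{each of $s,k$ has rank at least $d/2$, or lies in $\B$ and has rank
divisible by $q$.}
\end{equation}

Suppose for the moment that $s$ and $k$ lie in $\B$ and have the same image, of
dimension $2p$ over $\Omega$. This image is nondegenerate by anisotropy. As a
form, $s+k=waw^\T$, where $a^\s$ and $a^\kk$ are invertible of size $2p$. The
operator $T=s^{-1}k$ on the image is similar to $(a^\s)^{-1}a^\kk$, which is
skew-adjoint for $a^\s$. If $T$ is diagonalizable, it therefore has eigenvalues
$\pm\tau_1,\dots,\pm\tau_p$, and $a$ is congruent to
\begin{equation}\label{normal}
\bigoplus_{l=1}^pa(\tau_l),\qquad\text{where}\quad
a(\tau)=\begin{bmatrix}0&1+\tau\\ \ep(1-\tau)&0\end{bmatrix}.
\end{equation}
Put $\tau_0=(1-2\ep)/(1+2\ep)$. Then $a(1)^{\oplus p}$ and $a(\tau_0)^{\oplus p}$
are congruent to $A_0$ and $A_2$. By Lemma \ref{model}, for every $N\ge24$,
\begin{equation}\label{inO}
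\bigl(a(1)^{\oplus p},\,a(\tau_0)^{\oplus p}\bigr)\in\cO.
\end{equation}

\begin{lemma}\label{rescale}
Let $q=2p$ and $N\ge24$. Suppose that $s,k\in\B$ have the same image, a
$\D$-line. Then there is a rescaling $\varphi$ such that the matrices $a$ and $a'$
attached to $b$ and $\varphi(b)$ satisfy $(a,a')\in\cO$.
\end{lemma}

\begin{proof}
We may regard $T$ as an element of $\D$. It is diagonalizable over $\Omega$, and
its eigenvalues are its images under the $\EE$-embeddings of $\EE(T)$ in
$\Omega$. These embeddings preserve the valuation. Let $T_0$ be the leading term
of $T$. Then $T_0\notin\FF$, since otherwise $\tau_1$ and $-\tau_1$ would have
the same nonzero residue. So $\zeta=T_0^2\in\EE$ is a nonconstant monomial, and
there is a rescaling $\varphi$ with $\varphi(\zeta)=\tau_0^2\zeta$. Let
$\pm\tau'_l$ be the eigenvalues attached to $\varphi(b)$.

The residue of $T^2/\zeta$ is $1$. Hence the signs can be chosen so that all
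$\tau_l/\sqrt\zeta$ have residue $1$ and all $\tau'_l/\sqrt\zeta$ have residue
$\tau_0$. The pair
$$
\Bigl(\bigoplus a(\tau_l/\sqrt\zeta),\ \bigoplus a(\tau'_l/\sqrt\zeta)\Bigr)
$$
thus has entries in the valuation ring and reduces to the pair in \eqref{inO}.
Since $\cO$ is open and defined over $\FF$, it contains this pair. Multiplying
the $\kk$-parts by $\sqrt\zeta$ and using \eqref{normal}, we get $(a,a')\in\cO$.
\end{proof}

\subsection{The main theorem}
We keep the notation of the previous subsection.

\begin{theorem}\label{main}
Let $\FF$ be an algebraically closed field of characteristic $0$, and let
$\A=M_d(\FF)$, $d\ge24$, carry an involution of the first kind. Let $m$ be the
odd part of $d$.
\begin{enumerate}[\rm (i)]
\item If $d$ is odd, then $\Wa(\A)=d$.
\item If $d$ is even and $m\ge13$, then $\Wa(\A)=2m$.
\item If $d$ is even and $m\le11$, then $2m\le\Wa(\A)\le28$. If $m=1$, then
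$3\le\Wa(\A)\le16$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Proposition \ref{lower}. Let $B\in\cL$. If $b_1,\dots,b_N$,
$N\ge2$, are rescalings of $b$, we can choose nonzero $\lambda_i$ with
$\sum\lambda_i\tr b_i=\tr B$, since $\tr b=0$ implies $\tr B=0$. If Proposition
\ref{large} applies to $b$, take all $b_i=b$ and apply it to the trace zero part
of $B$. If Proposition \ref{small} applies to the forms $b_i-c_i$, where $c_i$ is
the corresponding rescaling of $c$, apply it to $B-\sum\lambda_ic_i$. In both
situations $B\in\sum\lambda_i\,G\cdot b_i$, so $B$ is a combination of $N$
values. We distinguish four cases.

(a) \emph{$d$ is even and $m\le7$.} Let $N=16,24,20,28$ for $m=1,3,5,7$,
respectively. Then $N$ divides $d$, and $p=d/N$ satisfies $4p\le\min(q,d/2)$. By
\eqref{ranks}, Proposition \ref{large} applies.

(b) \emph{$d$ is even and $m\ge9$.} Let $p=q/2$. By \eqref{ranks}, Proposition
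\ref{large} applies with $N=2m$, unless $s$ and $k$ lie in $\B$ and have the same
$\D$-line as their image. In that event Lemma \ref{rescale} shows that
Proposition \ref{small} applies, with $N=2m$ if $m\ge13$, and with $N=28$ if $m$
is $9$ or $11$.

Now let $d$ be odd, $p=1$, $N=d$ and $\Gamma=I$. Proposition \ref{large} applies
except in the two cases below. We use the $G$-equivariant linear maps
$$
\Psi_\psi(y)=y+\psi\tr(y)I.
$$
They fix trace zero matrices, and $\Psi_\psi(I)=(1+d\psi)I$.

(c) \emph{$s$ has rank one.} By anisotropy, $b$ is a multiple of
$\Psi_\psi(vv^\T+k')$ for some $\psi$ and some $v,k'$ satisfying the hypotheses
of Lemma \ref{rankone}. Moreover, $1+d\psi=0$ exactly when
$\Z\not\subseteq\cL$. Hence $B=\Psi_\psi(B')$ for some $B'$, which is symmetric
if $k=0$. Apply Lemma \ref{rankone} to $B'$.

(d) \emph{$s$ and $k$ have the same two-dimensional image.} The operator $T$ has
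distinct eigenvalues $\pm\tau$, with $\tau^2\in\EE$. By \eqref{inO}, the pairs
$(\tau_1,\tau_2)$ with $(a(\tau_1),a(\tau_2))\in\cO$ form a nonempty open set. If
$\tau\notin\FF$, then $\tau^2$ has infinitely many images under rescalings. So
Proposition \ref{small} applies to two suitable rescalings of $b$.

Let $\tau\in\FF$. Dividing the skew-symmetric part of $f$ by $\tau$ changes
neither $\cL$ nor the width, so we may assume that $\tau=1$. Then $b=uv^\T+c$,
where $u,v$ are independent vectors of our anisotropic space over $\EE$. Since
$-1$ is a square,
\begin{equation}\label{nonsq}
(u,u)(v,v)-(u,v)^2\ \text{ is not a square in }\EE.
\end{equation}
Adjoin to $\FF$ the scalar $c$, the coordinates of $u$ and $v$, and the entries
of the matrices at which $f$ takes the value $b$. The resulting subring of
$\Omega$ is the coordinate ring of an irreducible variety $\X$ over $\FF$. Each
point of $\X$ gives a value of $f$ on $\A$ of the form $uv^\T+c$. On any dense
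open subset of $\X$, a nonconstant rational function takes all but finitely many
values.

Suppose that $(u,v)=0$. Write the trace zero part of $B$ as $\sum u_iv_i^\T$ by
Lemma \ref{uv}(a). By Witt's theorem each term is a multiple of a conjugate of
$uv^\T$. If $c=0$, then $\tr B=0$ and we are done. Otherwise
$c^2/((u,u)(v,v))$ is a nonsquare by \eqref{nonsq}, and so is nonconstant on
$\X$. Hence $u_iv_i^\T+c_i$ is a multiple of a value for all but finitely many
$c_i\in\FF$. Choose such $c_i$ with sum $\tr(B)/d$.

Suppose that $(u,v)\ne0$, so that $b=\Psi_\psi(uv^\T)$ with $\psi=c/(u,v)$. By
\eqref{nonsq}, $\chi(u,v)$ is nonconstant on $\X$. By Witt's theorem, two rank
one matrices with the same invariant $\chi\ne0,1$ are conjugate up to a scalar.
Decompose an arbitrary $B'\in\A$ as $B_1+B_2$ by Lemma \ref{uv}(b). For every
point $x$ of a dense open subset of $\X$, the matrix $\Psi_{\psi(x)}(B_l)$ is
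then a combination of $d_l$ values. If $\psi$ is constant, choose $B'$ with
$\Psi_\psi(B')=B$, as in (c). If it is not, take $B'=B$, and choose two such
points with $\psi(x_1)\tr B_1+\psi(x_2)\tr B_2=0$. Then
$B=\Psi_{\psi(x_1)}(B_1)+\Psi_{\psi(x_2)}(B_2)$ is a combination of $d$ values.
\end{proof}

For even $d$ the proof also controls the coefficients. This gives the counterpart
of the theorem of Bre\v sar and \v Semrl quoted in the introduction.

\begin{corollary}
Let $d$ be even and $m\ge13$. For every polynomial $f$, each trace zero element
of $\Span f(\A)$ is a sum of $m$ elements of $f(\A)-f(\A)$. The number $m$ cannot
be lowered.
\end{corollary}

\begin{proof}
In case (b) above take $\lambda_i=(-1)^i$. The matrix requiring $2m$ values in the
proof of Proposition \ref{lower} has trace zero.
\end{proof}

\section{Real and Complex Matrices}

We close with the two involutions that are most common in analysis. For the first
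we use the argument by which Blekherman and Teitler \cite{BT} bound real ranks.

\begin{corollary}
Let $M_d(\RR)$ carry the transpose involution, and let $\nu(d)\ge24$. Then
$\nu(d)\le\Wa(M_d(\RR))\le2\nu(d)$.
\end{corollary}

\begin{proof}
The lower bound is Proposition \ref{lower}. Let $f$ be a real polynomial whose
values span $\cL$. By Theorem \ref{main}, the map
$(\lambda_i,x_i)\mapsto\sum_{i=1}^{\nu(d)}\lambda_if(x_i)$ is onto
$\cL\otimes\CC$ on complex points. It is thus a submersion at some real point.
Its real image is a cone with nonempty Euclidean interior in $\cL$, and the
differences of elements of such a cone fill $\cL$.
\end{proof}

The conjugate transpose is an involution of the second kind. Here the arithmetic
of $d$ gives no obstruction.

\begin{proposition}
If $\A=M_d(\CC)$ carries the conjugate transpose, then $\Wa(\A)\le9$.
\end{proposition}

\begin{proof}
Regard $f$ as an ordinary polynomial in independent variables $X_i,X_i^*$. The
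tuples $(x,x^*)$ are Zariski dense among all pairs of tuples, so this does not
change $\cL=\Span f(\A)$. By \cite[Theorem 4.5]{BK} we may assume that $\cL$ is
$[\A,\A]$ or $\A$. A polynomial that is neither an identity nor central has a
value whose eigenvalues all have algebraic multiplicity at most $d/2$
\cite[Theorem 3.8]{Bre}. By density there is such a value $a=f(x,x^*)$, with
$\tr a\ne0$ if $\cL=\A$.

By \cite[Lemmas 2.1, 2.4 and 2.5]{BS}, there are two matrices similar to $a$
whose common centralizer consists of diagonal matrices. Adding a third with no
zero entries reduces the centralizer to the scalars. The unitary group is Zariski
dense in $\GL_d(\CC)$, so three unitary conjugates $a_1,a_2,a_3$ of $a$ have the
same property. Equivalently, $\sum_i[\A,a_i]=[\A,\A]$.

Let $\omega$ be a primitive cube root of unity. Consider the map
$$
(\lambda_{il},u_{il})\mapsto\sum_{i,l=1}^3\lambda_{il}\,u_{il}a_iu_{il}^*\in\cL,
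$$
where $\lambda_{il}\in\CC$ and the $u_{il}$ are unitary. It vanishes at
$\lambda_{il}=\omega^l$, $u_{il}=1$. The image of its real differential there
contains $\CC a_i$ and $[\K,a_i]+\omega[\K,a_i]=[\A,a_i]$, where $\K$ is the
space of skew-hermitian matrices. So this differential is onto $\cL$. The image
of the map is then a cone containing a Euclidean neighborhood of $0$, and hence
equals $\cL$.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[Ami]{Ami} S.\,A. Amitsur, On central division algebras,
\emph{Israel J. Math.} \textbf{12} (1972), 408--420.

\bibitem[BD]{BD} K. Baur, J. Draisma, Higher secant varieties of the minimal
adjoint orbit, \emph{J. Algebra} \textbf{280} (2004), 743--761.

\bibitem[BeS]{BeS} A. Berele, D.\,J. Saltman, The centers of generic division
algebras with involution, \emph{Israel J. Math.} \textbf{63} (1988), 98--118.

\bibitem[BT]{BT} G. Blekherman, Z. Teitler, On maximum, typical and generic
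ranks, \emph{Math. Ann.} \textbf{362} (2015), 1021--1031.

\bibitem[Bre]{Bre} M. Bre\v sar, Commutators and images of noncommutative
polynomials, \emph{Adv. Math.} \textbf{374} (2020), 107346.

\bibitem[BK]{BK} M. Bre\v sar, I. Klep, Values of noncommutative polynomials, Lie
skew-ideals and tracial Nullstellens\"atze, \emph{Math. Res. Lett.} \textbf{16}
(2009), 605--626.

\bibitem[BM]{BM} M. Bre\v sar, C. Mart\'inez, Waring problems across algebra,
arXiv:2603.07033.

\bibitem[B\v S]{BS} M. Bre\v sar, P. \v Semrl, The Waring problem for matrix
algebras, \emph{Israel J. Math.} \textbf{253} (2023), 381--405; arXiv:2103.10708.

\bibitem[BV]{BV} M. Bre\v sar, J. Vol\v ci\v c, Matrix evaluations of
noncommutative rational functions and Waring problems, arXiv:2401.11564.

\bibitem[BHMT]{BHMT} J. Buczy\'nski, K. Han, M. Mella, Z. Teitler, On the locus
of points of high rank, \emph{Eur. J. Math.} \textbf{4} (2018), 113--136.

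\bibitem[CM]{CM} L. Centrone, T.\,C. de Mello, Images of polynomials with
involution on $2\times2$ matrices, arXiv:2605.23865.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol,
\emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Row]{Row} L.\,H. Rowen, \emph{Polynomial Identities in Ring Theory},
Academic Press, 1980.

\bibitem[Vit]{Vit} D. Vitas, Asymptotic L'vov--Kaplansky conjecture,
arXiv:2612.07291.

\end{thebibliography}

\end{document}
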